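# Short proofs of the Archita–Becher theorems on R-triviality of projective similitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archita and Becher constructed quadratic forms of dimension 8 in $\mathrm I^2$, and of dimension $2^{n+1}-2$ in $\mathrm I^n$ for $n\ge3$, whose groups of proper projective similitudes are not R-trivial. We prove both results at once from two elementary lemmas. The obstruction is the parity of the degree of a rational function in one variable. We also shorten the proof of their sufficient conditions for R-triviality.

## 1. Results

All fields have characteristic different from 2, and all forms are nondegenerate. We write $\langle\!\langle a_1,\dots,a_n\rangle\!\rangle=\bigotimes_i\langle1,-a_i\rangle$. An algebraic group is *R-trivial* ("rationally connected" in [AB]) if it has only one R-equivalence class over every field extension.

**Theorem A.** *Let $a_0,\dots,a_n\in k^\times$. Suppose that $a_1,\dots,a_n$ are independent modulo squares and that $L=k(\sqrt{a_0},\dots,\sqrt{a_n})$ has degree at least 8 over $k$. Put*
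$$\varphi=\langle\!\langle t_1,\dots,t_n\rangle\!\rangle\perp-a_0\langle\!\langle a_1t_1,\dots,a_nt_n\rangle\!\rangle .$$
*Then $\mathbf{PSim}^+(\varphi)$ is not R-trivial over $k(t_1,\dots,t_n)$, nor over $k((t_1))\cdots((t_n))$.*

This contains both families of examples in [AB, Theorems 4 and 5].

**Corollary B.**

1. *If $|k^\times/k^{\times2}|\ge8$, there are $a_0,a_1,a_2\in k^\times$ such that $\mathbf{PSim}^+(\langle\!\langle t_1,t_2\rangle\!\rangle\perp-a_0\langle\!\langle a_1t_1,a_2t_2\rangle\!\rangle)$ is not R-trivial over $k(t_1,t_2)$.*
2. *Let $n\ge3$ and $K=k(t_0,\dots,t_n)$, with $k$ arbitrary. There are $a_1,\dots,a_n\in K^\times$ and a form $\varphi'\in\mathrm I^nK$ of dimension $2^{n+1}-2$ such that $\mathbf{PSim}^+(\varphi')$ is not R-trivial and*
$$\varphi'\perp\langle1,-1\rangle\simeq\langle\!\langle a_1t_1,\dots,a_nt_n\rangle\!\rangle\perp-\langle\!\langle t_1,\dots,t_n\rangle\!\rangle .$$

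The other main result of [AB] is positive. A form has *height at most 2* if its Witt index takes at most three values over field extensions.

**Theorem C** ([AB, Theorems 1 and 2]). *The group $\mathbf{PSim}^+(\varphi)$ is R-trivial if $\varphi$ has height at most 2, or is Witt equivalent to a sum of two scaled Pfister forms of different dimensions. For any $\varphi$ and any odd-dimensional $\psi$, the group $\mathbf{PSim}^+(\varphi\otimes\psi)$ is R-trivial if and only if $\mathbf{PSim}^+(\varphi)$ is.*

The separate result [AB, Theorem 3], on fields with $\mathrm I^{n+1}K(\sqrt{-1})=0$, is not treated here.

### Earlier proofs

Merkurjev [Me] found the first forms for which $\mathbf{PSim}^+$ is not R-trivial. Gille [Gi] found such forms in $\mathrm I^2$, and Bhaskhar [Bh] found them in every $\mathrm I^n$.

The proof of the examples in [AB] follows Gille's method. It first develops a theory of norm groups over henselian fields, based on a Sylow argument [AB, §§6–7]. This reduces the problem to finding an element that is a norm from every quadratic subextension of a multiquadratic extension, but is not a square times a norm from the whole extension. Such elements go back to Tignol. In [AB] their existence is imported from two theorems of Sivatski [AB, 5.2 and 5.3].

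For an arbitrary triquadratic extension, the most direct construction I know of such an element is due to Becher and Rasson [BR, Theorem II]. They deduce it from the failure of R-triviality for a six-dimensional form. Their treatment of that failure uses even Clifford algebras and a theorem of Lewis and Tignol on reduced norms.

### What is new

- Theorem A is proved from Merkurjev's criterion and textbook facts alone. Lemma 1 replaces the henselian theory. Lemma 2 replaces the theorems of Sivatski and of Becher–Rasson, and uses no central simple algebras.
- One argument gives both families of examples. The hypothesis $|k^\times/k^{\times2}|\ge4$ of [AB, Theorem 5] is removed.
- The argument covers certain norms from ramified extensions that [AB, Lemma 6.4] overlooks (see §5).
- For Theorem C the gain is smaller. I keep the outline of [AB], but replace the Arason–Pfister Hauptsatz by a comparison of dimensions, and the auxiliary norm lemmas by two one-line identities.

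Several ideas are borrowed. The passage to Laurent series is Gille's. Counting degrees on a conic is Merkurjev's idea; see also [BR, Lemma 3.2]. When $[L:k]=8$, the field and the element in Lemma 2 are those of [BR, Theorem II].

## 2. Tools

For a form $q$ over $K$, put $G(q)=\{c\in K^\times: cq\simeq q\}$. Let $H(q)$ be the group generated by $K^{\times2}$ and the nonzero norms from finite extensions over which $q$ is hyperbolic. Neither group changes if we scale $q$ or add a hyperbolic plane.

**Merkurjev's criterion** [Me, Theorem 1]. The group $\mathbf{PSim}^+(q)$ is R-trivial if and only if $G(q_E)=H(q_E)$ for all field extensions $E/K$.

**Scharlau's norm principle** [La, VII.4.3]. If $M/K$ is finite, then $N_{M/K}(G(q_M))\subseteq G(q)$. In particular $H(q)\subseteq G(q)$.

**Springer's theorem** [La, VI.1], applied $n$ times. For a field $m$, put $K_m=m((t_1))\cdots((t_n))$. For $I\subseteq\{1,\dots,n\}$, put $\tau_I=\prod_{i\in I}(-t_i)$. Then
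$$K_m^\times/K_m^{\times2}=(m^\times/m^{\times2})\times\{\tau_I\}_I,\qquad W(K_m)=\bigoplus_I\tau_I\,W(m).\tag{1}$$
The field $K_m$ carries its usual henselian valuation, which is trivial on $m$ and has residue field $m$.

We also use an immediate property of any valuation $v$. If $b$ is a unit whose residue is not a square, then
$$v(y^2-bz^2)=2\min\{v(y),v(z)\}.\tag{2}$$

## 3. Proof of Theorem A

Put $a_I=\prod_{i\in I}a_i$ and $q_I=\langle1,-a_0a_I\rangle$. Expanding the two Pfister forms gives
$$\varphi\simeq\mathop{\perp}\limits_{I\subseteq\{1,\dots,n\}}\tau_I\,q_I .$$

For a field $m\supseteq k$, let $D(m)$ be the group of $u\in m^\times$ that are norms from $m(\sqrt b)$ for all $b\in k^\times\cap L^{\times2}$. The condition for $b$ says that $\langle\!\langle u,b\rangle\!\rangle$ is hyperbolic. For fixed $u$, the elements $b$ satisfying it form a group, so it suffices to check generators modulo squares. Hence
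$$D(m)=\bigcap_I G((q_I)_m).$$
By the norm principle, $N_{m'/m}(D(m'))\subseteq D(m)$ for every finite extension $m'/m$.

For a field $F\supseteq k$, define
$$U(F)=F^{\times2}\prod_{J\ne\emptyset}N_{F(\sqrt{a_J})/F}\big(D(F(\sqrt{a_J}))\big).$$

### Removing the variables

**Lemma 1.** *Let $F\supseteq k$ be a field and $K=K_F$. Then $F^\times\cap H(\varphi_K)\subseteq U(F)$.*

*Proof.* Let $M/K$ be finite with $\varphi_M$ hyperbolic, and let $g\in M^\times$. By (1), it suffices to show that $N_{M/K}(g)$ lies in the group generated by $U(F)$, the $\tau_I$ and $K^{\times2}$.

Extend the henselian valuation $v$ of $K$ to $M$. Let $m$ be the separable algebraic closure of $F$ in $M$. By Hensel's lemma, $m$ maps isomorphically onto the separable closure of $F$ in the residue field of $M$. So $m/F$ is finite and $K_m=m\otimes_FK$ is a subfield of $M$. Every unit of $M$ has an odd power with residue in $m$, and units with residue 1 are squares. Thus every unit lies in $m^\times M^{\times2}$.

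By (1), $N_{M/K_m}(g)\equiv u\tau_J$ modulo squares, for some $u\in m^\times$ and some $J$. Then $N_{M/K}(g)\equiv N_{m/F}(u)\,\tau_J^{[m:F]}$, so it suffices to prove $N_{m/F}(u)\in U(F)$.

The norm principle gives $u\tau_J\varphi\simeq\varphi$ over $K_m$. Comparing components in (1), we get
$$uq_I\simeq q_{I\triangle J}\quad\text{over }m,\text{ for all }I,$$
where $\triangle$ denotes symmetric difference. Determinants show that $a_J$ is a square in $m$. Hence $uq_I\simeq q_I$ for all $I$, that is, $u\in D(m)$. If $m$ contains $\sqrt{a_S}$ for some $S\neq\emptyset$, we take the norm through $F(\sqrt{a_S})$ and are done.

Suppose it contains no such root. Then $J=\emptyset$, and some $q_I$ is anisotropic over $m$. Discard the $q_I$ that are hyperbolic over $m$. The sum of the remaining $\tau_Iq_I$ is nonzero and hyperbolic over $M$, so there is a nontrivial relation $\sum\tau_Iq_I(x_I)=0$. By (2), each $q_I(x_I)$ with $x_I\ne0$ is nonzero and has value in $2v(M^\times)$. Two nonzero terms of the relation must have the same value. Thus $v(\tau_S)\in2v(M^\times)$ for some $S\ne\emptyset$, and so $\lambda\tau_S$ is a square in $M$ for some $\lambda\in m^\times$.

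By transitivity of norms, $u$ is a norm from $K_m(\sqrt{\lambda\tau_S})$. So $\langle1,-u\rangle\perp-\lambda\tau_S\langle1,-u\rangle$ is hyperbolic over $K_m$. By (1), $u$ is a square in $m$, and $N_{m/F}(u)\in F^{\times2}\subseteq U(F)$. ∎

### The parity argument

**Lemma 2.** *There are a field $F\supseteq k$ and an element $d\in D(F)$ with $d\notin U(F)$.*

*Proof.* Put $a=a_1$ and write $L=\ell(\sqrt a)$, where $k\subseteq\ell$ and $[L:\ell]=2$. Let $d\in k[x]$ be the minimal polynomial of a primitive element $\xi$ of $\ell/k$. Put $\kappa=k(x)(\sqrt a)$.

Since $d=N_{\ell(x)/k(x)}(x-\xi)$, it is a norm from every quadratic subextension of $\ell(x)/k(x)$. It is not a norm from $\kappa$, by (2) for the $d$-adic valuation, whose residue field is $\ell$.

Let $E=\kappa(s)$, with $s$ a new variable. Let $z\mapsto\bar z$ be the involution of $E$ that fixes $k(x)$ and sends
$$\sqrt a\mapsto-\sqrt a,\qquad s\mapsto d/s.$$
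Let $F$ be its fixed field. Then $E=F(\sqrt a)$ and $d=s\bar s$. Therefore $d\in D(F)$.

Places and their degrees will be taken over $\kappa$. The involution permutes the places of $E$, preserves their degrees, and swaps $0$ and $\infty$. For $E'/E$ finite, we have:

> $(*)$ If $u\in D(E')$ has odd order at a place of $E'$, then the degree of that place is divisible by 4.

Indeed, by (2) the residue field contains $L(x)$, and $[L(x):\kappa]=[L:k]/2$ is divisible by 4.

Call $z\in E^\times$ *good* if
$$2\mid v(z)\quad\text{and}\quad4\mid v(z\bar z)\qquad\text{at every place $v$ of $E$ of odd degree.}$$

**Step 1. Every element of $U(F)$ is $f^2z\bar z$ with $f\in F^\times$ and $z$ good.**

The good elements form a group. So it suffices to treat $c=N_{F(\sqrt b)/F}(u)$, where $b=a_J$, $J\ne\emptyset$ and $u\in D(F(\sqrt b))$.

If $J=\{1\}$, then $u\in D(E)$. Write $u=e^2z$ with $e\in E^\times$ and $z\in\kappa[s]$ squarefree. By $(*)$, every irreducible factor of $z$ has degree divisible by 4. So $4\mid v(z)$ at every place of odd degree, including $\infty$. Hence $z$ is good, and $c=(e\bar e)^2z\bar z$.

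If $J\ne\{1\}$, then $b$ is not a square in $\kappa$, and $E'=E(\sqrt b)$ is biquadratic over $F$. By the definition of $D$, we can write $u=N_{E'/F(\sqrt b)}(w)$. Put $z=N_{E'/E}(w)$. Then
$$z\bar z=c=N_{E'/E}(u).$$
A place $v$ of odd degree has a unique extension $v'$ to $E'$, of degree $2\deg v$. So $v(z)=2v'(w)$ and $v(z\bar z)=2v'(u)$. By $(*)$, $v'(u)$ is even. Hence $z$ is good.

**Step 2. The element $d$ is not of this form.**

Suppose that $d=f^2z\bar z$ with $z$ good. Put $y=fz$, so that $y\bar y=d$. At a place of odd degree, $2v(f)=-v(z\bar z)$ is divisible by 4, so $v(y)$ is even. Hence the divisor of zeros $Z$ of $y$ has even degree, say $2r$. Since $y\bar y$ is constant, the divisor of $y$ is $Z-\bar Z$.

Divisors of degree zero on the projective line are principal. Choose $p\in E^\times$ with divisor $Z-r(0)-r(\infty)$. Then $p/\bar p$ also has divisor $Z-\bar Z$. So $y=\lambda p/\bar p$ with $\lambda\in\kappa^\times$, and
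$$d=y\bar y=\lambda\bar\lambda .$$
This is a contradiction, because $d$ is not a norm from $\kappa$. ∎

The end of Step 2 is the classical fact that a self-map of a conic without rational points has odd degree.

### Conclusion

*Proof of Theorem A.* Take $F$ and $d$ from Lemma 2. The field $K=K_F$ contains both fields named in the theorem. Since $dq_I\simeq q_I$ over $F$ for all $I$, we have $d\in G(\varphi_K)$. By Lemma 1, $d\notin H(\varphi_K)$. Apply Merkurjev's criterion. ∎

*Proof of Corollary B.* For part 1, take $a_0,a_1,a_2$ independent modulo squares. For part 2, apply Theorem A over $k(t_0)$, with $a_0=1$ and with $a_1,\dots,a_n$ distinct monic irreducible polynomials in $k[t_0]$. Then $q_\emptyset=\langle1,-1\rangle$, and $\varphi'=\mathop{\perp}_{I\ne\emptyset}(-\tau_I)q_I$ has the stated properties. ∎

## 4. Proof of Theorem C

We use three more textbook facts.

- An isotropic scaled Pfister form is hyperbolic [La, X.1.7].
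- An anisotropic form that becomes isotropic over a quadratic extension contains a scalar multiple of the norm form of that extension [La, VII.3.1].
- An odd-dimensional form is not a zero divisor in the Witt ring [La, VIII.8.5].

By the third fact, $\varphi$ and $\varphi\otimes\psi$ have the same groups $G$ and $H$ over every extension. This proves the last assertion of the theorem.

The hypotheses of the first assertion persist under field extension. So it suffices to show, for $\varphi$ over a field $K$, that every nonsquare $c\in G(\varphi)$ lies in $H(\varphi)$. If such a $c$ exists, determinants show that $\dim\varphi$ is even. Call an element of degree 2 over $K$ with norm $c$ a *$c$-root*.

**(i) A nonzero anisotropic form $q$ with $c\in G(q)$ becomes isotropic on adjoining some $c$-root.** Choose vectors $x\neq0$ and $y$ with $q(y)=cq(x)$. They are linearly independent because $c$ is not a square. For some $\sigma\in K$,
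$$q(Tx-y)=q(x)(T^2-\sigma T+c).$$
This polynomial has no root in $K$, since $q$ is anisotropic. Adjoin a root.

**(ii) If $z$ and $w$ are $c$-roots, then $c$ is a square times a norm from $K(z,w)$.** This is the well-known biquadratic norm trick [PTW, Lemma 2.1]. It is clear if $K(z)=K(w)$. Otherwise the traces $\sigma$ of $z$ and $\sigma'$ of $w$ differ, and
$$N_{K(z,w)/K(z)}(z-w)=z^2-\sigma'z+c=(\sigma-\sigma')z .$$
The norm of this element down to $K$ is $(\sigma-\sigma')^2c$.

It remains to make $\varphi$ hyperbolic by adjoining at most two $c$-roots.

*Two Pfister forms.* Let $\varphi$ be Witt equivalent to $\pi\perp\rho$, where $\pi,\rho$ are scaled Pfister forms and $\dim\pi<\dim\rho$. Then $\langle\!\langle c\rangle\!\rangle\otimes\rho$ is Witt equivalent to the smaller form $-\langle\!\langle c\rangle\!\rangle\otimes\pi$. So it is isotropic, hence hyperbolic, and $c\in G(\pi)\cap G(\rho)$. Applying (i) to each of $\pi,\rho$ that is anisotropic makes both hyperbolic.

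*Height at most 2.* We may assume that $\varphi$ is anisotropic and nonzero. Choose a $c$-root $z$ by (i), and let $\beta$ be the norm form of $K(z)$. Splitting off scalar multiples of $\beta$ gives $\varphi\simeq(\beta\otimes\theta)\perp\rho$ with $\rho_{K(z)}$ anisotropic. If $\rho=0$, we are done. Otherwise $c\in G(\rho)$ by Witt cancellation, since $c\in G(\beta)$. By (i), $\rho$ becomes isotropic on adjoining some $c$-root $w$. The Witt index of $\varphi$ then rises at both steps of $K\subset K(z)\subset K(z,w)$. As it takes at most three values, it has reached its maximum $\frac12\dim\varphi$. ∎

## 5. A remark on ramified norms

Lemma 6.4 of [AB] concerns a finite extension $M/K$ of henselian fields with even ramification index. It asserts that all nonzero norms lie in $K^{\times2}\cup t'K^{\times2}$ for some $t'$ with $v(t')\notin2v(K^\times)$. This fails for
$$K=\mathbb Q((t)),\qquad M=K\big(i,\sqrt{-(1+i)t}\big).$$
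The norm of the square root is $2t^2$, a nonsquare of even value.

Such norms occur for the forms of Theorem A. In the setting of Lemma 1, let $a_J\notin F^{\times2}$ and $u\in D(F(\sqrt{a_J}))$. Pairing $I$ with $I\triangle J$ shows that $\varphi$ is a multiple of $\langle1,u\tau_J\rangle$ over $K(\sqrt{a_J})$. Adjoining $\sqrt{-u\tau_J}$ therefore makes $\varphi$ hyperbolic, and $N_{F(\sqrt{a_J})/F}(u)\in H(\varphi_K)$.

This is why we use $U(F)$ in place of $F^{\times2}N_{LF/F}((LF)^\times)$. When $[L:k]=8$, the two groups agree by the biquadratic norm trick. Lemma 2 handles $U(F)$ in every degree.
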